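\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\INV}{\mathrm{MCINV}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of the classification of metacyclic groups by group invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite groups, metacyclic groups, power automorphisms}
\subjclass{20D10, 20E99}

\begin{document}

\begin{abstract}
Garc\'{\i}a-Bl\'azquez and del R\'{\i}o showed that a finite metacyclic group $G$ is determined by a $4$-tuple of invariants $\INV(G)$. We give a short, self-contained proof of their theorem. It needs no description of the minimal metacyclic factorizations, and it gives an isomorphism criterion which also applies to non-minimal ones.
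\end{abstract}

\maketitle

\section{Introduction}

The finite metacyclic groups are easy to list, but it is harder to tell them apart. They are the groups
$$\G_{m,n,s,t}=\GEN{a,b \mid a^m=1,\ b^n=a^s,\ a^b=a^t}$$
in which $m$ divides both $t^n-1$ and $s(t-1)$, and one group usually has many such presentations. Isomorphisms between metacyclic groups were studied by Basmaji \cite{Bas}. There are several classifications for groups of prime power order, for instance \cite{King,NX}. Sim \cite{Sim} treated the groups of odd order, and Hempel \cite{Hem} the general case. Later, Garc\'{\i}a-Bl\'azquez and del R\'{\i}o \cite{GR1} found a computable complete invariant $\INV(G)$, with which they proved that finite metacyclic groups are distinguished by their rational group algebras \cite{GR2}.

Our purpose is to give a simpler proof of the main theorem of \cite{GR1}, which asserts that $\INV$ is a complete invariant. We begin by recalling its definition. All groups are finite. For integers $k\ne 0$, $m>0$ and $t$ with $\gcd(t,m)=1$, a prime $p$ and a set of primes $\nu$, we write
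\begin{center}
\begin{tabular}{rl}
$\pi(k)$ & for the set of prime factors of $k$,\\
$k_p$, $k_\nu$ & for the (positive) $p$-part and $\nu$-part of $k$,\\
$\GEN{t}_m$ & for the subgroup of $\U_m=(\Z/m\Z)^\times$ generated by $t$.
\end{tabular}
\end{center}
Given $T=\GEN{t}_m$, let $\epsilon=-1$ if $4\mid m$ and $t\equiv -1 \bmod 4$, and let $\epsilon=1$ otherwise. Put
$$r=\prod_{p\in\pi(m)}\gcd(m_p,\,t-\epsilon^{p-1}),\qquad \nu=\pi(m)\setminus\pi(r),\qquad o=|\GEN{t}_{m_\nu}|.$$
Thus $r$ is the largest divisor of $m$ such that $T$ is trivial modulo the odd part of $r$ and lies in $\{\pm1\}$ modulo $r_2$. The triple $[T]=(r,\epsilon,o)$ depends only on $T$. Note that $4\mid r$ whenever $4\mid m$.

A \emph{metacyclic factorization} $G=AB$ consists of cyclic subgroups $A=\GEN{a}$ and $B=\GEN{b}$ with product $G$ and with $A$ normal. If $a^b=a^t$, its parameters are
$$m=|A|,\quad n=[G:A],\quad s=[G:B],\quad T=\GEN{t}_m,\quad (r,\epsilon,o)=[T].$$
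We also write $r_G(A)$ for $r$. Let $m'=m_\nu\prod_{p\in\pi(r)}m'_p$, where
\begin{equation}\label{mplus}
m'_p=\min\left(m_p,\ o_pr_p,\ \max\left(r_p,\ s_p,\ r_p\frac{s_po_p}{n_p}\right)\right)\qquad\text{if }\epsilon^{p-1}=1,
\end{equation}
and, if $\epsilon=-1$,
\begin{equation}\label{mminus}
m'_2=\begin{cases}
r_2, & \text{if } o_2\le 2 \text{ or } m_2\le 2r_2;\\
m_2/2, & \text{if } 4\le o_2<n_2,\ 4r_2\le m_2 \text{ and \eqref{star} holds};\\
m_2, & \text{otherwise}.
\end{cases}
\end{equation}
The condition used in the second line is
\begin{equation}\label{star}
s_2=n_2r_2\qquad\text{or}\qquad 2s_2=m_2<n_2r_2.
\end{equation}
Then $m_\nu r\mid m'\mid m$, and we set $\Delta(AB)=\GEN{t}_{m'}$. The modulus $m'$ is part of the data of this group of residue classes.

\begin{definition}
A metacyclic factorization $G=AB$ is \emph{minimal} if no metacyclic factorization of $G$ has a lexicographically smaller triple $(m,r,s)$. For such a factorization, $\INV(G)=(m,n,s,\Delta(AB))$.
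\end{definition}

This is the definition as its authors give it in \cite[Section~2.3]{GR2}. The introduction of the arXiv version of \cite{GR1} differs from it in two points. First, $o$ is deprived there of its $\nu$-part, which has no effect on $m'$. Second, condition \eqref{star} is misprinted there, although it appears correctly in \cite[Lemma~3.5]{GR1}. Section~\ref{SecExample} shows that this correction is necessary.

The following is \cite[Theorem~A and Corollary~3.7]{GR1}.

\begin{maintheorem}\label{ThmA}
Let $G$ and $H$ be finite metacyclic groups. Then $\INV(G)$ does not depend on the chosen minimal factorization, and $G\cong H$ holds exactly when $\INV(G)=\INV(H)$.
\end{maintheorem}

We deduce it from a statement in which minimality plays no role.

\begin{maintheorem}\label{ThmB}
Let $G=AB$ and $H=CD$ be metacyclic factorizations with the same parameters $m$, $n$ and $s$. The following conditions are equivalent:
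\begin{enumerate}
\item $G\cong H$ and $r_G(A)=r_H(C)$.
\item $\Delta(AB)=\Delta(CD)$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{GR1} first characterizes the minimal factorizations numerically (Lemma~3.3 and Proposition~3.4 there). It then solves the defining relations for a general pair of generators of a metacyclic $p$-group (Lemma~3.5, inspired by \cite[Lemmas~5.5 and~5.7]{Hem}), and combines the results over the Sylow subgroups (Theorem~3.6). We omit the first step altogether and replace most of the second by one observation. If $p\mid r$ and $\epsilon^{p-1}=1$, then $G$ acts by power maps on the centralizer of the $\nu$-part of $G'$, once the $r_po_p$-th powers of $G$ are factored out. This action makes no reference to a factorization, and \eqref{mplus} is just the larger of $r_p$ and the order of $a$ in the quotient. In the converse direction we keep $b$ fixed and solve a single relation, and only modulo $r_po_p$-th powers.

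Several ingredients come from \cite{GR1}: the invariant itself, the use of $G'$ and of the centralizer just mentioned, and the substitutions $a\mapsto b^ia$, in particular $a\mapsto b^{n/2}a$ when $\epsilon=-1$. Lemmas~\ref{Units}(1) and~\ref{Basic} below are standard, and versions of them appear there too. However, no result of \cite{GR1} or of any other classification is assumed. The further results of \cite{GR1}, on the set of values of $\INV$ and on algorithms, are not treated here.

Section~\ref{SecNotation} contains the arithmetic we need, and Section~\ref{SecMF} has three lemmas on a single factorization. Both theorems are proved in Section~\ref{SecProofs}. The example in Section~\ref{SecExample} is not used in the proofs.

\section{Notation and preliminaries}\label{SecNotation}

We write $x^g=g^{-1}xg$, and $g_p$ for the $p$-part of an element $g$. For a group $G$, we denote by $G'$ its derived subgroup and by $G^k$ the subgroup generated by its $k$-th powers. If $X$ is cyclic, then $X_p$, $X_{p'}$ and $X_\nu$ are its Hall subgroups for the indicated sets of primes. Recall that under an epimorphism of finite cyclic groups every generator lifts to a generator. By induction on $k$,
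\begin{equation}\label{power}
x^g=x^\tau\quad\text{implies}\quad (gx)^k=g^kx^{1+\tau+\dots+\tau^{k-1}}.
\end{equation}

\begin{lemma}\label{Units}
Let $T=\GEN{t}_m$, $[T]=(r,\epsilon,o)$ and $q=\gcd\big(m,\ m_\nu\, r\lcm(2,o)\big)$.
\begin{enumerate}
\item If $p\in\pi(r)$ and $k\ge1$, then $\GEN{(\epsilon^{p-1}t)^k}_{m_p}$ is the group of all classes congruent to $1$ modulo $\min(m_p,r_pk_p)$. In particular, $\GEN{t}_{m_p}$ is a $p$-group.
\item If $[\GEN{u}_m]=[T]$ and $u\equiv t \bmod q$, then $\GEN{u}_m=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $r_p=m_p$. Otherwise $\tau=\epsilon^{p-1}t$ satisfies $(\tau-1)_p=r_p>2$, and the binomial theorem gives $(\tau^j-1)_p=r_pj_p$ for all $j\ge1$. So $\tau^k$ lies in the stated group and has order $\max(1,m_p/(r_pk_p))$, which is the order of that group.

(2) Let $k=\lcm(2,o)$ and write $\U_m=\U_{m_\nu}\times\prod_{p\in\pi(r)}\U_{m_p}$. The first component of $t^k$ is trivial. As $k$ is even, (1) shows that its component at $p$ generates the kernel of $\U_{m_p}\to\U_{q_p}$, which is a $p$-group. These components have coprime orders, so $t^k$ generates the kernel of $\U_m\to\U_q$. Hence $T$ is the full preimage of $\GEN{t}_q$. For the same reason $\GEN{u}_m$ is the full preimage of $\GEN{u}_q=\GEN{t}_q$.
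\end{proof}

\section{Metacyclic factorizations}\label{SecMF}

Throughout this section $G=AB$ is an arbitrary metacyclic factorization, with the notation of the introduction, and $N=C_G(A_\nu)$. Since $A\cap B$ has index $s$ in $A$ and index $n$ in $B$, we have
\begin{equation}\label{meet}
A\cap B=A^s=B^n.
\end{equation}
In particular, $m$ divides $s(t-1)$ and $t^n-1$, and $o$ divides $n$.

\begin{lemma}\label{Basic}
\begin{enumerate}
\item $G'=A^{t-1}$. Consequently $G'_\nu=A_\nu$, and $[A_2:G'_2]$ is $r_2$ if $\epsilon=1$ and is $2<r_2$ if $\epsilon=-1$.
\item $N=AB^o$ and $[G:N]=o$. For every prime $p$, the group $B_p^o$ centralizes $A_{p'}$.
\item The parameters $m$, $n$, $s$ and $T$ determine $G$ up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The commutator $a^{-1}a^b=a^{t-1}$ generates a normal subgroup with abelian quotient. The remaining assertions follow from the definitions of $r$, $\nu$ and $\epsilon$.

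(2) The element $b$ induces an automorphism of order $o$ on $A_\nu$, and $o\mid n$. Moreover, $B_p$ centralizes $A_\ell$ for every $\ell\in\pi(r)\setminus\{p\}$, by Lemma~\ref{Units}(1).

(3) Let $\tau$ be any generator of $T$. Lifting generators along $B\to T$ and then along $A\to A^s$, we may choose $b$ acting as the $\tau$-th power on $A$, and then $a$ with $a^s=b^n$. So $G$ is a quotient of $\G_{m,n,s,\tau}$, whose order is at most $mn=|G|$.
\end{proof}

The next lemma explains formula \eqref{mplus}.

\begin{lemma}\label{Plus}
Let $p\in\pi(r)$ with $\epsilon^{p-1}=1$. Put $e=r_po_p$ and $f=s_p\max(1,e/n_p)$, so that
$$m'_p=\min(m_p,e,\max(r_p,f)).$$
\begin{enumerate}
\item $A_p\cap B_p^e=A_p^f$, and $B^o$ centralizes $A/A^e$.
\item $m'_p$ is the larger of $r_p$ and the order of $a$ modulo $G^e$.
\item If $g\in G$ and $a^g=a^k$, then $x^g\equiv x^k \bmod G^e$ for all $x\in N$.
\end{enumerate}
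\end{lemma}

\begin{proof}
(1) Let $h=\max(1,e/n_p)$, so that $\lcm(n,e)=nh$. By \eqref{meet}, $A\cap B^e=B^n\cap B^e=B^{nh}=A^{sh}$, and we take $p$-parts. Also $|A/A^e|=\min(m_p,e)$, which divides $t^o-1$ by Lemma~\ref{Units}(1).

(2) If $\tau\equiv1\bmod p$, then $e$ divides $1+\tau+\dots+\tau^{e-1}$, because this sum is a product of $\log_pe$ factors $1+\sigma+\dots+\sigma^{p-1}$ with $\sigma\equiv 1\bmod p$. So, by \eqref{power}, the subgroup $B^eA^e$ contains every $e$-th power, and therefore equals $G^e$. Hence $A\cap G^e=(A\cap B^e)A^e=A^{sh}A^e$, and the order of $a$ modulo $G^e$ is $\gcd(m,e,sh)=\min(m_p,e,f)$. The assertion follows, since $r_p\le\min(m_p,e)$.

(3) In $G/G^e$ the image of $b^o$ is central by (1), and its order divides $r_p$, which divides $k-1$. Thus the image of $N=\GEN{a,b^o}$ is abelian, and its endomorphisms $x\mapsto x^g$ and $x\mapsto x^k$ agree on both generators.
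\end{proof}

Formula \eqref{mminus} comes from computing one square.

\begin{lemma}\label{Minus}
Suppose that $\epsilon=-1$, $4\mid n$ and $8\mid m$. Let $z=b_2^{n/2}$ and $x\in A_2$. If $x$ generates $A_2$, then
$$(zx)^2=\begin{cases} x^{2+m_2/2}, & \text{if \eqref{star} holds};\\ x^2, & \text{otherwise}.\end{cases}$$
If $x$ does not generate $A_2$, then $zx$ has order less than $m_2$.
\end{lemma}

\begin{proof}
From $m\mid s(t-1)$ we get $m_2\mid 2s$. So $A_2^s=B_2^n$ has order at most $2$, and $z^2=a_2^s$. Lemma~\ref{Units}(1) with $k=n$ gives $m_2\mid rn$, and with the even number $k=n/2$ it then gives $t^{n/2}\equiv 1+rn/2 \bmod m_2$. Since $b$ and $b_2$ act in the same way on $A_2$,
$$(zx)^2=z^2x^zx=a_2^s\,x^{2+rn/2}.$$
Each of $s$ and $rn/2$ is congruent to $0$ or $m_2/2$ modulo $m_2$. As $s_2\le m_2\le n_2r_2$, condition \eqref{star} says that exactly one of them is non-zero. This proves the first assertion. If $x\in A_2^2$, the same formula gives $(zx)^2\in A_2^4$, which proves the second.
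\end{proof}

\section{Proofs of the main results}\label{SecProofs}

We keep the above notation for the factorization $G=AB$.

\begin{proof}[Proof of (1) implies (2) in Theorem~\ref{ThmB}]
We may assume that $G=H$. The two factorizations have the same $m$, $n$, $s$ and $r$, and hence the same $\nu$. By Lemma~\ref{Basic} they have the same $\epsilon$, the same $N=C_G(G'_\nu)$ and the same $o$. So they have the same $m'$. By symmetry, it is enough to show that $\Delta(AB)\subseteq\Delta(CD)$.

If $\epsilon=-1$, then $G$ acts on $C/C^{r_2}$ as the group $\{\pm1\}$, so $b$ or $ba$ inverts this quotient. Put $g=ba$ if $\epsilon=-1$ and $b$ does not invert it, and put $g=b$ in all other cases. Then $g$ acts on $A$ as the $t$-th power, and on $C$ as the $u$-th power for some $u$ with $u\equiv\epsilon^{p-1}\equiv t \bmod r_p$ for all $p\in\pi(r)$. Since $G'\subseteq A\cap C$, we have
\begin{equation}\label{easy}
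u\equiv t \bmod r\qquad\text{and}\qquad u\equiv t \bmod |G'|.
\end{equation}
The class of $u$ lies in $\Delta(CD)$, so it suffices to prove that $u\equiv t\bmod m'_p$ for every $p\in\pi(m)$. For $p\in\nu$ this follows from \eqref{easy}, because $G'_\nu=A_\nu$.

\medskip\noindent\textbf{Case 1}: $p\mid r$ and $\epsilon^{p-1}=1$. Let $e=r_po_p$. Lemma~\ref{Plus}(3), applied to the factorization $CD$ and the element $a\in N$, gives $a^t=a^g\equiv a^u \bmod G^e$. So $t-u$ is a multiple of the order of $a$ modulo $G^e$, as well as of $r_p$. By Lemma~\ref{Plus}(2), it is a multiple of $m'_p$.

\medskip\noindent\textbf{Case 2}: $p=2$ and $\epsilon=-1$. Here $G'_2=A_2^2=C_2^2$, so \eqref{easy} settles the first two lines of \eqref{mminus}. Assume that the third line applies. Then $4\mid o\mid n$ and $4r_2\mid m$. Let $c$ generate $C_2$. We claim that $c^b=c^t$. This implies that $g=b$ and $u\equiv t\bmod m_2$, as required.

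The claim is clear if $c\in A$. Otherwise, as $c^2\in A$, the coset $cA$ is the involution $zA$ of $G/A$, where $z=b_2^{n/2}$. It lies in $N/A$, which has order $n/o$. Hence $o_2<n_2$, and so \eqref{star} fails. The element $x=z^{-1}c$ lies in $A$ and in the $2$-group $B_2C_2$, so $x\in A_2$. Since $c=zx$ has order $m_2$, Lemma~\ref{Minus} gives $c^2=x^2$. As $t$ is odd, $c^b=zx^t=cx^{t-1}=c^t$.
\end{proof}

\begin{proof}[Proof of (2) implies (1) in Theorem~\ref{ThmB}]
Since $m_\nu r\mid m'\mid m$, we have $[T]=[\Delta(AB)]$, and likewise for $CD$. So the two factorizations have the same $r$, $\epsilon$ and $o$, and it remains to show that $G\cong H$. Lifting a generator along $D\to\Delta(CD)$, we find a generator of $D$ which acts on $C$ as the $u$-th power with $u\equiv t\bmod m'$. Let $q$ be as in Lemma~\ref{Units}. We shall modify $a$ so that the exponent with which $b$ acts becomes congruent to $u$ modulo $q$.

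Call $p\in\pi(m)$ \emph{bad} if $u\not\equiv t\bmod q_p$. If $p$ is not bad, put $c_p=a_p$.

Let $p$ be bad. Then $m'_p<q_p\le m_p$, so $p\mid r$ and $r_p<m_p$. If $p=2$, then $t\equiv\epsilon+r_2\equiv u\bmod 2r_2$, so $4r_2\le q_2$; that is, $4\le o_2$ and $4r_2\le m_2$. Hence for every bad $p$, with $e=r_po_p$, we have
\begin{equation}\label{bad}
(t-1)_p=(u-1)_p\le r_p\le m'_p<q_p=\min(m_p,e).
\end{equation}
We claim that there is $z\in B_p^o$ such that $c_p=za_p$ satisfies
\begin{equation}\label{root}
c_p^{\,u-1}\equiv a_p^{\,t-1} \bmod A_p^e.
\end{equation}

\medskip\noindent\textbf{Case 1}: $\epsilon^{p-1}=1$. With $f$ as in Lemma~\ref{Plus}, \eqref{bad} gives $m'_p=\max(r_p,f)$, so $f\mid t-u$. By Lemma~\ref{Plus}(1), and because $(u-1)_p=r_p$, we get $a_p^{t-u}\in B_p^e=(B_p^o)^{u-1}$. Choose $z\in B_p^o$ with $z^{u-1}=a_p^{t-u}$. By Lemma~\ref{Plus}(1) again, $z$ and $a_p$ commute modulo $A_p^e$, and \eqref{root} follows.

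\medskip\noindent\textbf{Case 2}: $p=2$ and $\epsilon=-1$. We know that $4\le o_2$, $4r_2\le m_2$ and $m'_2<m_2$, so the second line of \eqref{mminus} applies. Thus \eqref{star} holds, $z=b_2^{n/2}$ lies in $B_2^o$, and $u\equiv t+m_2/2\bmod m_2$. As $(u-1)/2$ is odd, Lemma~\ref{Minus} gives $(za_2)^{u-1}=a_2^{u-1+m_2/2}=a_2^{t-1}$. This proves the claim.

\medskip
By \eqref{bad} and \eqref{root}, $c_p^{u-1}$ generates $G'_p=\GEN{a_p^{t-1}}$, a non-trivial group containing $A_p^e$. Since $c_p$ lies in the $p$-group $B_pA_p$, its order is $(u-1)_p\,|G'_p|=m_p$. In particular $A_p^e=\GEN{c_p^e}$, as these are subgroups of $\GEN{c_p}$ of the same order. Therefore
\begin{equation}\label{action}
c_p^b=za_p^t=c_p\,a_p^{t-1}\in c_p^u\GEN{c_p^e}.
\end{equation}

The elements $c_p$, for $p\in\pi(m)$, commute with each other by Lemma~\ref{Basic}(2), so their product $c$ has order $m$. The subgroup $\GEN{c}$ contains $G'$ and is thus normal, and $\GEN{c}B$ contains every $a_p$. Hence $G=\GEN{c}B$ is a metacyclic factorization with parameters $m$, $n$ and $s$.

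Write $c^b=c^v$. If $p$ is not bad, then $v\equiv t\bmod m_p$. If $p$ is bad, then $v\equiv u\bmod q_p$ by \eqref{action}, and moreover $p\mid r$ and $pr_p\mid q_p$. It follows that $v\equiv u\bmod q$ and $[\GEN{v}_m]=(r,\epsilon,o)=[\GEN{u}_m]$. So $\GEN{v}_m=\GEN{u}_m$ by Lemma~\ref{Units}(2), and $G\cong H$ by Lemma~\ref{Basic}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $G=AB$ and $H=CD$ be minimal factorizations. If $G\cong H$, then they have the same $m$, $r$ and $s$ by the definition of minimality, and hence the same $n$. Theorem~\ref{ThmB} gives $\Delta(AB)=\Delta(CD)$, so both factorizations yield the same $4$-tuple. The case $G=H$ shows that $\INV(G)$ is well defined. Conversely, if the two $4$-tuples coincide, then $G\cong H$ by Theorem~\ref{ThmB}.
\end{proof}

\section{An example}\label{SecExample}

In formula (1.1) of the arXiv version of \cite{GR1}, the place of \eqref{star} is taken by a condition which amounts to $s_2=m_2<n_2r_2$. We check directly that Theorem~\ref{ThmA} would fail with that reading.

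Let $G=\G_{80,8,80,t}=\GEN{a}\rtimes\GEN{b}$ with $t\in\{27,67\}$. In both cases $t^2\equiv 9\bmod 80$ and $[T]=(4,-1,4)$. This factorization is minimal. Indeed, let $G=C\GEN{d}$ be any metacyclic factorization. Since $G'=\GEN{a^2}$ has order $40$ and $G/G'$ is not cyclic, $|C|\ge 80$. Suppose that $|C|=80$. As $C$ centralizes $G'$, the element $d$ acts on $G'$ as a generator of $\GEN{27}_{40}$, that is, as $27$ or $3$. Hence $r_G(C)=4$, and $d\in b^i\GEN{a}$ with $i$ odd. For $\tau=t^i$ we have $(1+\tau)(1+\tau^2)(1+\tau^4)\equiv 20(1+\tau)\equiv0\bmod 80$. So $d^8=1$ by \eqref{power}, and $[G:\GEN{d}]\ge 80$.

The misprinted condition would give $m'=40$, and hence the same tuple for both values of $t$. However, $C_G(G')=\GEN{a}\times\GEN{b^4}$ is abelian of exponent $80$, and $b$ acts on it as the $t$-th power. So $\GEN{t}_{80}$ is an isomorphism invariant of $G$. Since $67\notin\GEN{27}_{80}=\{1,3,9,27\}$, the two groups are not isomorphic. Formula \eqref{mminus} gives $m'=80$ and separates them.

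\end{document}
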